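# A short elementary proof of the $n/4$ bound for terminal-pairability in $K_{n,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colucci, Erdős, Győri and Mezei proved that every demand multigraph of maximum degree at most $(1-o(1))n/4$ can be realized by edge-disjoint paths in $K_{n,n}$. Their proof rests on Kahn's asymptotic theorem on list edge-colouring. We give a one-page proof that uses only Petersen's 2-factor theorem and a greedy colouring of a cycle. It also removes the error term: maximum degree at most $n/4$ suffices for every $n$.

## 1. Introduction

A *demand graph* for a graph $G$ is a loopless multigraph $D$ on $V(G)$. Its edges are called *demands*. We say that $D$ is *realizable* in $G$ if $G$ contains pairwise edge-disjoint paths $P_e$, $e\in E(D)$, such that $P_e$ joins the ends of $e$. This is the terminal-pairability problem of Csaba, Faudree, Gyárfás, Lehel and Schelp [4].

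### Previous results

Let $G=K_{n,n}$, with sides $A$ and $B$. When all demands join $A$ to $B$, Gyárfás and Schelp [6] proved that $\Delta(D)\le n/12$ suffices, and conjectured that the right constant is $1/3$. A perfect matching with all edges repeated shows that no larger constant is possible. Colucci, Erdős, Győri and Mezei [2] improved the bound to $(1-o(1))n/4$. They then removed the restriction on the demands.

**Theorem A** ([3, Theorem 1]). *If $D$ is a demand graph for $K_{n,n}$, not necessarily bipartite, and $\Delta(D)\le(1-o(1))\,n/4$ as $n\to\infty$, then $D$ is realizable in $K_{n,n}$.*

To my knowledge, this is the best previous bound in terms of $\Delta(D)$ alone, and no simpler proof than that of [3] has appeared. That proof reroutes the demands in three rounds. It uses equitable edge-colourings, a lemma that balances one colouring on two subgraphs simultaneously, and Vizing's theorem. It finishes with Kahn's deep probabilistic theorem [8] that the list chromatic index of a multigraph is asymptotic to its chromatic index. With greedy colouring in place of Kahn's theorem, the general bound obtained in [3] is $(n-7)/6$.

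### What is new

We give an elementary proof of the following stronger statement.

**Theorem 1.** *For every $n$, every demand graph $D$ for $K_{n,n}$ with $\Delta(D)\le n/4$ is realizable in $K_{n,n}$, by paths of length at most $4$.*

None of the tools listed above is needed, and there are no asymptotic estimates.

As in [2, 3], we first use some edges of $K_{n,n}$ to move all demands into $A$, and then route each moved demand through one vertex of $B$. In those papers, only the *number* of edges used at each vertex in the first stage is controlled. This leaves a general list edge-colouring problem, with lists about as large as the maximum degree.

The new idea is to fix the first-stage edges in advance. We choose them so that $B$ contains $\Delta(D)$ disjoint sets of four vertices, each joined to any given vertex of $A$ by at most one of these edges. Each such set can then carry a whole 2-factor of the moved demands, one cycle at a time.

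Two further ideas have precedents. Győri, Mezei and Mészáros [7] route 2-factors through triples of vertices in their inductive argument for complete graphs. Lemma 2 below is an instance of the standard argument for list colouring a cycle (see [5]); a version for properly vertex-coloured cycles appears, for example, in [10, Lemma 5.2].

## 2. The proof

Auxiliary multigraphs may have loops, and a loop contributes $2$ to the degree. A *2-factor* is a spanning 2-regular subgraph. Its components are loops and cycles, where two parallel edges form a cycle of length $2$. We recall one textbook fact, with its usual proof.

**Petersen's theorem** [9]. *The edges of a $2m$-regular multigraph can be partitioned into $m$ 2-factors.*

*Proof.* Orient each component along an Euler tour. Split each vertex $v$ into $v^+$ and $v^-$, and replace each arc $u\to v$ by an edge $u^+v^-$. The resulting bipartite multigraph is $m$-regular, so repeated use of Hall's theorem partitions it into $m$ perfect matchings. Each matching gives one arc entering and one arc leaving every original vertex, and hence a 2-factor. ∎

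**Lemma 2.** *Let $C$ be a cycle of length $\ell\ge2$, let $Q$ be a set of four colours, and let $f:V(C)\to Q$ be any map. Then $C$ has a proper edge-colouring from $Q$ in which no edge $uv$ receives $f(u)$ or $f(v)$.*

*Proof.* Write $C=v_1v_2\dots v_\ell$, with indices modulo $\ell$.

Suppose first that $f(v_{i-1})=f(v_{i+1})$ for all $i$. If $\ell$ is even, then $f$ takes at most two values, and we alternate two other colours along $C$. If $\ell$ is odd, then $f$ is constant, and we colour the edges properly with the other three colours.

Otherwise, we may assume that $f(v_\ell)\ne f(v_2)$. At least one of these two colours differs from $f(v_1)$. Reversing the direction of $C$ if necessary, we therefore have $f(v_\ell)\notin\{f(v_1),f(v_2)\}$. Give $v_1v_2$ the colour $f(v_\ell)$. Then colour $v_2v_3,\dots,v_\ell v_1$ in turn, each time avoiding the values of $f$ at the two ends and the colour of the preceding edge. At most three colours are excluded at each step. The last edge avoids $f(v_\ell)$, so its colour also differs from that of the first edge. ∎

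**Proof of Theorem 1.** Put $m=\Delta(D)$, so that $4m\le n$. We may assume $m\ge1$. Write $A=\{a_i:i\in\mathbb Z_n\}$ and $B=\{b_i:i\in\mathbb Z_n\}$.

*Step 1: reserve edges.* Call the edges
$$a_ib_{i+1},\ a_ib_{i+2},\ \dots,\ a_ib_{i+m}\qquad(i\in\mathbb Z_n)$$
*reserved*, and call all other edges of $K_{n,n}$ *free*. Every vertex lies on exactly $m$ reserved edges. Since $4m\le n$, the sets
$$Q_k=\{b_k,\ b_{k+m},\ b_{k+2m},\ b_{k+3m}\}\qquad(k=1,\dots,m)$$
are pairwise disjoint and have four elements each. The cyclic gaps between the indices in $Q_k$ are $m,m,m$ and $n-3m\ge m$. Thus any $m$ cyclically consecutive indices include at most one of them, and so

$$\text{each vertex of $A$ has at most one reserved edge to each $Q_k$.}\tag{$*$}$$

*Step 2: move the demands into $A$ along reserved edges.* At each $b\in B$, assign distinct reserved edges at $b$ to the at most $m$ demands that end there. If a demand is assigned the edge $ba$, move its end from $b$ to $a$.

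This turns $D$ into a multigraph $H$ on $A$, possibly with loops. Each vertex of $A$ had at most $m$ ends and receives at most $m$ more, so $\Delta(H)\le2m$. The deficits $2m-d_H(a)$ have an even sum, so we can add dummy edges and loops to make $H$ exactly $2m$-regular. By Petersen's theorem, $H$ splits into 2-factors $H_1,\dots,H_m$.

*Step 3: route $H_k$ through $Q_k$ along free edges.* Fix $k$. By $(*)$, for each $a\in A$ we can choose $f(a)\in Q_k$ such that all three edges from $a$ to $Q_k\setminus\{f(a)\}$ are free. Apply Lemma 2 to each cycle of $H_k$, with colour set $Q_k$. If an edge $uv$ receives the colour $b$, route it along the path $u\,b\,v$. Both edges of this path are free. A loop is routed along the path of length zero.

The paths for one $H_k$ are edge-disjoint because the colouring is proper. Paths for different values of $k$ are edge-disjoint because the sets $Q_k$ are disjoint.

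Finally, discard the dummy paths. Extend the path of each demand back to its original ends, using the at most two reserved edges assigned to it in Step 2. No free edge and no reserved edge is used twice. We obtain pairwise edge-disjoint trails of length at most $4$, each of which contains a path joining the ends of its demand. ∎

## 3. Further consequences

### Unequal sides

The same proof applies to every complete bipartite graph.

**Theorem 3.** *Let $G$ be the complete bipartite graph with sides $A$ and $B$, where $|A|=p$ and $|B|=n$, and let $m\le n/4$ be a positive integer. If a demand graph $D$ satisfies $d_D(a)\le m$ for all $a\in A$ and $d_D(b)\le pm/n$ for all $b\in B$, then $D$ is realizable in $G$.*

*Proof.* Write $A=\{a_0,\dots,a_{p-1}\}$. Reserve the edges from $a_i$ to $b_{im+1},\dots,b_{im+m}$, with indices in $B$ taken modulo $n$. Each vertex of $A$ still has exactly $m$ reserved edges, going to cyclically consecutive vertices, so $(*)$ holds. As $i$ varies, the indices run through $1,\dots,pm$. Hence each $b\in B$ lies on at least $\lfloor pm/n\rfloor\ge d_D(b)$ reserved edges. Steps 2 and 3 use no other property of the reserved edges. ∎

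Taking $m=\lfloor n/4\rfloor$ gives [2, Theorem 2], which assumes degrees at most $(1-o(1))n/4$ in $A$ and $(1-o(1))p/4$ in $B$. It also removes that theorem's assumption that all demands join $A$ to $B$.

### A deterministic algorithm

For general demands, [3] gives a randomized polynomial-time algorithm when $\Delta(D)\le(1-o(1))n/4$, and a deterministic one when $\Delta(D)\le(n-7)/6$. The proof of Theorem 1 is a deterministic algorithm for the whole range $m=\Delta(D)\le n/4$.

Apart from splitting an $m$-regular bipartite multigraph with $nm$ edges into perfect matchings, it takes $O(nm)$ time. Cole, Ost and Schirra [1] show that a bipartite multigraph with $E$ edges and maximum degree $m\ge2$ can be properly $m$-edge-coloured in deterministic time $O(E\log m)$. For $m\ge2$, the total running time is therefore $O(nm\log m)$.

### Scope

Besides Theorem A, the paper [3] contains a variant for demand graphs with few $A$–$B$ edges and a theorem on demand graphs with at most $2n-3$ edges. These separate results are not treated here. Nor does our argument reach the conjectured constant $1/3$: with three colours, Lemma 2 already fails for two parallel edges $uv$ with $f(u)\ne f(v)$.
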